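\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\dfr}{\mathit{dfr}}
\newcommand{\FL}{\mathbf F}
\newcommand{\nodes}{\mathbf N}
\newcommand{\fnodes}{\mathbf C}
\newcommand{\Pow}{\mathcal P}
\newcommand{\lO}{\mathcal O}
\newcommand{\dia}{\langle a\rangle}
\newcommand{\ol}{\overline}

\title{A Short Correctness Proof for Global Caching\\
in the Alternation-free $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the global caching algorithm of Hausmann,
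Schr\"oder and Egger decides satisfiability in the alternation-free
$\mu$-calculus in time $2^{\lO(n)}$, and yields models with at most
$3^n$ states. Soundness and completeness both follow by infinite
descent from one lemma: if greatest fixpoints are regarded as atoms,
then every true formula has a well-founded derivation. The proof starts
from the fixpoint semantics. It uses no results on automata or games,
and does not assume the finite model property. It carries over to
coalgebraic modalities.
\end{abstract}

\section{Introduction}

The modal $\mu$-calculus~\cite{Kozen83} adds least and greatest
fixpoints to modal logic. Its alternation-free fragment, in which
fixpoints of different kinds do not depend on each other, still
contains CTL and has an \textsc{ExpTime}-complete satisfiability
problem~\cite{EJ,FL}. Hausmann, Schr\"oder and Egger~\cite{HSE} solve
this problem by \emph{global caching}: their algorithm builds a tableau
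graph node by node, and may stop as soon as the part already built
determines the answer. Their main theorem says that, on guarded
formulas of size $n$, the algorithm is sound and complete and runs in
time $2^{\lO(n)}$. Their proof also bounds the size of models by $3^n$.

The algorithm is simple, but that proof is long. Soundness imports the
finite model property~\cite{Kozen88} and develops a calculus of
lexicographically ordered trees of counters. Completeness goes through
propositional entailment, timed-out tableaux and several nested
inductions.

We prove the same theorem, for the same algorithm, without these
devices. The main observation is that \emph{the algorithm never focuses
on a greatest fixpoint, so a termination measure need not look inside
one}. What remains of the definition of truth is then a single
inductive definition, however deeply the least fixpoints are nested,
and its stages assign one ordinal to each true formula
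(Lemma~\ref{lem:rank}). Soundness is a descent on the ranks of true
formulas. Completeness is a descent on the ranks of the negations of
false ones. Besides the rank lemma we need three elementary facts about
the syntax and the algorithm
(Lemmas~\ref{lem:progress},~\ref{lem:dfr} and~\ref{lem:prop}), which
are proved in the appendix. We work with Kripke semantics, and treat the
coalgebraic case at the end of Section~\ref{sec:main}.

\paragraph{Related Work}
The algorithm and both bounds are due to~\cite{HSE}; our contribution
is the proof. The focus used by the algorithm goes back to Lange and
Stirling~\cite{LS} and to the breakpoint construction of Miyano and
Hayashi~\cite{MH}.

The closest alternative proofs concern related procedures. Friedmann,
Latte and Lange~\cite{FLL} reduce satisfiability to games by
determinizing word automata. In the modular account of this method by
Hausmann and Piterman~\cite{HP}, the alternation-free case combines the
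translation of formulas into alternating tree automata, positional
strategies in acceptance games, a simulation theorem, and the
determinization of~\cite{MH}. Marti and Venema~\cite{MV} prove a focus
calculus sound and complete by way of the tableau games of Niwi\'nski
and Walukiewicz~\cite{NW}. Games and automata also underlie the
treatments of unguarded formulas in~\cite{H25,HS}; like~\cite{HSE}, we
assume guardedness. All these routes first need a characterization of
truth by games or automata. Here, one structural induction takes its
place.

Several of our ingredients are classical. The rank is a one-coordinate
relative of the signatures of Streett and Emerson~\cite{SE}, and its
existence reflects Beki\'c's principle that nested least fixpoints
amount to a simultaneous one~\cite{Bekic}. Following a single formula
along a tableau while an ordinal measure decreases is the method
of~\cite{NW,SE}. Lemma~\ref{lem:dfr} is a form of the familiar fact
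that alternation-free formulas give rise to weak automata
(see~\cite{HP}).

\section{Preliminaries: The $\mu$-Calculus}\label{sec:prelim}

Formulas are built from propositions $p$, actions $a$ and variables $X$
by
\[
\phi,\psi::=\bot\mid\top\mid p\mid\neg p\mid X\mid\phi\wedge\psi\mid
\phi\vee\psi\mid\dia\phi\mid[a]\phi\mid\mu X.\,\phi\mid\nu X.\,\phi .
\]
For $\eta\in\{\mu,\nu\}$, we call $\eta X.\,\phi$ a \emph{fixpoint
literal}, or an \emph{$\eta$-literal}; its \emph{unfolding} is
$\phi[X\mapsto\eta X.\,\phi]$. The only \emph{component} of a fixpoint
literal is its unfolding. The components of any other formula are its
immediate subformulas.

In a Kripke structure $(W,(R_a)_a,\pi)$, the extension
$\sem\phi_i\subseteq W$ under an interpretation $i$ of the free
variables is defined as usual. In particular,
$\sem{\mu X.\,\phi}_i$ is the least set $U$ with
$\sem\phi_{i[X\mapsto U]}\subseteq U$, and $\nu$ is dual. For closed
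$\phi$, we write $x\models\phi$ if $x\in\sem\phi$. Extensions are
monotone in $i$, and substituting closed formulas for variables has the
same effect as interpreting the variables by their extensions. Hence a
closed fixpoint literal is equivalent to its unfolding. The
\emph{negation} $\ol\phi$ arises by exchanging $\top$ with $\bot$, $p$
with $\neg p$, $\wedge$ with $\vee$, $\dia$ with $[a]$, and $\mu$ with
$\nu$. For closed $\phi$ we have $\sem{\ol\phi}=W\setminus\sem\phi$,
and the components of $\ol\phi$ are the negations of those of $\phi$.

We fix a closed input formula $\phi_0$ of size $n$, subject to the
assumptions of~\cite{HSE}. It is \emph{alternation-free}: no subformula
has both a free $\mu$-variable and a free $\nu$-variable. It is
\emph{guarded}: a modal operator separates each occurrence of a
variable from its binder. Without loss of generality, each variable $X$
is bound by a unique subformula $\theta_X=\eta X.\,\beta$, and occurs
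in $\beta$. By subformulas of $\phi_0$ we always mean occurrences.

For a subformula $\alpha$, let $\alpha^*$ be the closed formula
obtained by replacing each free variable $X$ with $\theta_X^*$. This
recursion ends because the free variables of $\theta_X$ are bound
further out. We have $X^*=\theta_X^*$, and if $\alpha$ is not a
variable, then the components of $\alpha^*$ are the formulas $\beta^*$
for $\beta$ an immediate subformula of $\alpha$. The formulas
$\alpha^*$ thus form the \emph{Fischer--Ladner closure} $\FL$ of
$\phi_0$, and $|\FL|\le n$.

A \emph{node} is an element of $\nodes=\Pow(\FL)$. The tableau rules are
\begin{gather*}
(\bot)\ \frac{\Gamma,\bot}{}\qquad
(\lightning)\ \frac{\Gamma,p,\neg p}{}\qquad
(\wedge)\ \frac{\Gamma,\phi\wedge\psi}{\Gamma,\phi,\psi}\qquad
(\vee)\ \frac{\Gamma,\phi\vee\psi}{\Gamma,\phi\qquad\Gamma,\psi}\\[1ex]
(\eta)\ \frac{\Gamma,\eta X.\,\phi}{\Gamma,\phi[X\mapsto\eta X.\,\phi]}
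\qquad
(\dia)\ \frac{\Gamma,[a]\psi_1,\dots,[a]\psi_k,\dia\phi}
{\psi_1,\dots,\psi_k,\phi}.
\end{gather*}
The first two have no conclusions. A \emph{state node} is a node that
matches none of the first five rules. The last, \emph{modal}, rule is
applied only to state nodes, and takes all their $[a]$-formulas.

A \emph{step} consists of a rule application and one of its
conclusions. In a non-modal step, the \emph{principal} formula is
replaced by one or two of its components, which we call its
\emph{heirs}; every other formula is its own heir. In a modal step,
each displayed modal formula has its argument as heir, and the other
formulas have none. Thus the conclusion of a step consists precisely of
the heirs of the formulas in the premise.

\begin{lemma}[Progress]\label{lem:progress}
Every infinite path of steps contains infinitely many modal steps.
\end{lemma}

\section{The Global Caching Algorithm}\label{sec:alg}

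We recall the algorithm of~\cite{HSE} in lighter notation.
Appendix~\ref{app:conv} compares the two formulations.

\begin{definition}[Deferrals]
The \emph{home} $h(\alpha)$ of a subformula $\alpha$ of $\phi_0$ is the
smallest closed subformula containing it. An \emph{eventuality} is a
closed subformula $\theta$ of $\phi_0$ that is a $\mu$-literal. Its set
of \emph{deferrals} is
$\dfr(\theta)=\{\alpha^*\mid h(\alpha)=\theta\}$. For a node $\Gamma$,
let $d(\Gamma)$ be the set of members of $\Gamma$ that are deferrals of
some eventuality.
\end{definition}

A \emph{trace} is an infinite sequence in $\FL$ in which each formula
is followed by itself or by one of its components. Alternation-freeness
enters the proof only through the next lemma.

\begin{lemma}[Deferrals]\label{lem:dfr}\leavevmode
\begin{enumerate}
\item[\upshape(a)] No deferral is a $\nu$-literal.
\item[\upshape(b)] If $\mu$-literals occur infinitely often on a trace,
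then the trace eventually stays in $\dfr(\theta)$ for some eventuality
$\theta$.
\end{enumerate}
\end{lemma}

\begin{definition}[Deferral tracking]
A \emph{focused node} is a pair $v=(\Gamma,d)$ with
$d\subseteq\Gamma\subseteq\FL$; it has \emph{label} $l(v)=\Gamma$ and
\emph{focus} $d$. The set $\fnodes$ of focused nodes has at most $3^n$
elements. A step from $\Gamma$ to $\Gamma'$ induces a step from $v$ to
the \emph{successor} $(\Gamma',d')$, where $d'=d(\Gamma')$ if
$d=\emptyset$, and otherwise
\[
d'=\{\phi'\mid\phi'\text{ is an heir of some }\phi\in d,\text{ and }
\phi,\phi'\in\dfr(\theta)\text{ for some }\theta\}.
\]
\end{definition}

Terminology for nodes extends to focused nodes through their labels.

\begin{definition}[Propagation]
For $G\subseteq\nodes$, let $\fnodes_G$ be the set of focused nodes
with label in $G$. Let $B$ be the set of focused nodes with empty
focus. For $X,Y\subseteq\fnodes_G$, put
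\begin{align*}
f(Y)&=\{v\in\fnodes_G\mid\text{every rule application at $v$ has a
successor in }Y\},\\
g(Y)&=\{v\in\fnodes_G\mid\text{some rule application at $v$ has all its
successors in }Y\},
\end{align*}
and
\begin{align*}
\hat f_X(Y)&=(f(X)\cap B)\cup(f(Y)\setminus B),&
E_G&=\nu X.\,\mu Y.\,\hat f_X(Y),\\
\hat g_X(Y)&=(g(X)\cap B)\cup(g(Y)\setminus B),&
A_G&=\mu X.\,\nu Y.\,\hat g_X(Y).
\end{align*}
\end{definition}

\paragraph{Algorithm (Global caching).}
Let $\Gamma_0=\{\phi_0\}$ and $v_0=(\Gamma_0,d(\Gamma_0))$.
\begin{enumerate}
\item (Initialization) Start with $G=\emptyset$ and $U=\{\Gamma_0\}$.
\item (Expansion) Move some node from $U$ to $G$. Add to $U$ all its
conclusions that are not in $G$.
\item (Intermediate propagation) If desired, compute $E_G$, $A_G$ or
both. Answer `Yes' if $v_0\in E_G$, and `No' if $v_0\in A_G$.
\item Go back to 2 unless $U$ is empty.
\item (Final propagation) Answer `Yes' if $v_0\in E_G$, and `No'
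otherwise.
\end{enumerate}

The choices made during a run do not affect the answer:

\begin{lemma}[Propagation]\label{lem:prop}
Every run stops after at most $2^n$ expansions. It answers `Yes' if and
only if $v_0\in E_\nodes$.
\end{lemma}

\section{Soundness, Completeness and Complexity}\label{sec:main}

By Lemma~\ref{lem:prop}, we have to show that $\phi_0$ is satisfiable
if and only if $v_0$ lies in $E:=E_\nodes$. Accordingly, $f$ and
$\hat f$ now refer to $G=\nodes$. Both directions rest on the following
lemma, which holds for the full $\mu$-calculus.

\begin{lemma}[Ranks]\label{lem:rank}
In any Kripke structure, one can assign an ordinal $\rk(x,\phi)$ to
each state $x$ and closed formula $\phi$ with $x\models\phi$ in the
following way. Write $(y,\psi)\prec(x,\phi)$ if $y\models\psi$ and
$\rk(y,\psi)<\rk(x,\phi)$. Whenever $x\models\phi$,
\begin{enumerate}
\item[\upshape(1)] if $\phi=\psi_1\wedge\psi_2$
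(resp.\ $\psi_1\vee\psi_2$), then $(x,\psi_j)\prec(x,\phi)$ for both
(resp.\ some) $j$;
\item[\upshape(2)] if $\phi=[a]\psi$ (resp.\ $\dia\psi$), then
$(y,\psi)\prec(x,\phi)$ for all (resp.\ some) $y\in R_a(x)$;
\item[\upshape(3)] if $\phi$ is a $\mu$-literal with unfolding $\psi$,
then $(x,\psi)\prec(x,\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We derive pairs $(x,\phi)$ in transfinite stages. If $\phi$ is $\top$,
$p$, $\neg p$ or a $\nu$-literal, and $x\models\phi$, then $(x,\phi)$
is derived at stage $0$. A pair whose formula has one of the forms in
(1)--(3) is derived as soon as the pairs demanded by that clause have
been derived at earlier stages. Let $D(\phi)$ be the set of states $x$
such that $(x,\phi)$ is ever derived. By induction on stages,
$D(\phi)\subseteq\sem\phi$. It suffices to prove the converse, since we
can then take the stage as the rank.

We show more generally that
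\[
\sem\alpha_{D\circ\sigma}\subseteq D(\alpha\sigma)
\]
for every formula $\alpha$ and every substitution $\sigma$ of closed
formulas for its free variables. Here $D\circ\sigma$ interprets $X$ as
$D(\sigma(X))$. We use induction on $\alpha$. The cases of constants,
propositional literals and variables are trivial. Those of Boolean and
modal operators follow from the induction hypothesis, because the
derived pairs are closed under the rules for (1) and (2).

If $\alpha$ is a $\nu$-literal, then so is $\alpha\sigma$. Since
$D(\sigma(X))\subseteq\sem{\sigma(X)}$ for all $X$, monotonicity gives
$\sem\alpha_{D\circ\sigma}\subseteq\sem{\alpha\sigma}=D(\alpha\sigma)$.

If $\alpha=\mu X.\,\beta$, let $\sigma'$ map $X$ to $\alpha\sigma$ and
agree with $\sigma$ elsewhere. Then $\beta\sigma'$ is the unfolding of
$\alpha\sigma$, so the induction hypothesis and the rule for (3) give
\[
\sem\beta_{(D\circ\sigma)[X\mapsto D(\alpha\sigma)]}
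=\sem\beta_{D\circ\sigma'}\subseteq D(\beta\sigma')\subseteq
D(\alpha\sigma).
\]
Thus $D(\alpha\sigma)$ is a prefixpoint, and contains the least one,
$\sem\alpha_{D\circ\sigma}$.
\end{proof}

\paragraph{Soundness}
A model guides us through the tableau so that the ranks in the focus go
down.

\begin{theorem}[Soundness]\label{thm:sound}
If $\phi_0$ is satisfiable, then $v_0\in E$.
\end{theorem}

\begin{proof}
Fix a model of $\phi_0$. Say that a state $x$ \emph{realizes}
$v=(\Gamma,d)$ if $x$ satisfies all of $\Gamma$ and
$d\subseteq d(\Gamma)$. If also $d\ne\emptyset$, put
$\rk(x,v)=\max_{\phi\in d}\rk(x,\phi)$. Let $M$ be the set of realized
focused nodes, so $v_0\in M$.

Let $x$ realize $v$, and consider a rule application at $v$. The rule
cannot be $(\bot)$ or $(\lightning)$. We \emph{respond} with a
successor $v'$ and a state $x'$, as follows. For a non-modal rule, keep
$x'=x$, and in the case of $(\vee)$ take the disjunct provided by
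Lemma~\ref{lem:rank}(1). For the modal rule, let $x'$ be the state that
Lemma~\ref{lem:rank}(2) provides for the diamond formula. Then $x'$
realizes $v'$, which shows $M\subseteq f(M)$.

Moreover, if $\phi'$ is an heir of $\phi$ and $\phi$ is not a
$\nu$-literal, then $\rk(x',\phi')\le\rk(x,\phi)$, strictly so in a
modal step. By Lemma~\ref{lem:dfr}(a), this applies to every $\phi$ in
the focus of $v$. So if both foci are non-empty, then
\begin{equation}\label{eq:descent}
\rk(x',v')\le\rk(x,v),\quad\text{strictly so in a modal step.}
\tag{$*$}
\end{equation}

By coinduction, $M\subseteq E$ follows once we show that $M$ is
contained in the least fixpoint $Y$ of $\hat f_M$. We have
$M\cap B\subseteq f(M)\cap B\subseteq Y$. Hence every
$v\in M\setminus Y$ has non-empty focus and lies outside $f(Y)$. Some
rule application at $v$ therefore has no successor in $Y$, and our
response to it leads to $M\setminus Y$ again. If $M\setminus Y$ were
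non-empty, we would thus obtain an infinite path of responses with
non-empty foci. By \eqref{eq:descent} and Lemma~\ref{lem:progress},
this would yield an infinite descending sequence of ordinals.
\end{proof}

\paragraph{Completeness}
Assume $v_0\in E$. Since $E$ is the least fixpoint of $\hat f_E$, each
$v\in E$ lies in $(\hat f_E)^k(\emptyset)$ for a least number $k=s(v)$.
Every rule application at $v$ then has a successor $v'\in E$, with
$s(v')<s(v)$ if $v\notin B$. At each state node in $E$, choose such a
step for every rule application. At each other element of $E$, choose
such a step for just one application. Since $s$ cannot decrease
forever,
\begin{equation}\label{eq:break}
\text{every infinite path of chosen steps visits $B$ infinitely often.}
\tag{$**$}
\end{equation}

By Lemma~\ref{lem:progress}, the chosen non-modal steps lead from any
$v\in E$ to a unique state node $x_v$, which is $v$ itself if $v$ is a
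state node. Define a Kripke structure on the set $W$ of state nodes in
$E$ by
\begin{align*}
\pi(p)&=\{x\in W\mid p\in l(x)\},\\
R_a(x)&=\{x_{v'}\mid\text{a chosen $(\dia)$-step leads from $x$ to }v'\}.
\end{align*}

\begin{lemma}[Truth]\label{lem:truth}
If $v\in E$ and $\phi\in l(v)$, then $x_v\models\phi$.
\end{lemma}

\begin{proof}
Call a counterexample $(v,\phi)$ a \emph{defect}, and give it the rank
$\rk(x_v,\ol\phi)$. We claim that every defect $(v,\phi)$ is followed
by a defect $(v',\phi')$, where $\phi'$ is an heir of $\phi$ in a
chosen step from $v$ to $v'$, and that unless $\phi$ is a
$\mu$-literal, the rank does not increase, and decreases if the step is
modal.

Suppose first that $v$ is not a state node. Take its chosen step, so
that $x_{v'}=x_v$. If $\phi$ is not principal, keep $\phi'=\phi$. If
$\phi$ is a principal $\mu$-literal, take its unfolding, which is also
false at $x_v$. Otherwise apply Lemma~\ref{lem:rank} to $\ol\phi$. For
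a conjunction $\phi$, some conjunct is false with smaller rank, and
both are heirs. For a disjunction, both disjuncts are false with
smaller rank, and one is an heir. For a $\nu$-literal, the unfolding is
false with smaller rank.

Now let $v$ be a state node. Since neither $(\bot)$ nor $(\lightning)$
matches $v$, the definition of $\pi$ forces $\phi$ to be $\dia\psi$ or
$[a]\psi$. By Lemma~\ref{lem:rank}(2),
$(y,\ol\psi)\prec(v,\ol\phi)$ holds for all $y\in R_a(v)$ in the first
case, and for some $y\in R_a(v)$ in the second. In the first case, take
the step chosen for $\dia\psi$. In the second, take a chosen
$(\dia)$-step with $x_{v'}=y$. Either way $\psi$ is an heir of $\phi$,
which proves the claim.

A defect would therefore start an infinite sequence of defects
$(u_k,\psi_k)$ along a path of chosen steps. By
Lemma~\ref{lem:progress} and well-foundedness, $\psi_k$ is a
$\mu$-literal for infinitely many $k$. By Lemma~\ref{lem:dfr}(b), from
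some point on all $\psi_k$ lie in one set $\dfr(\theta)$. By
\eqref{eq:break}, some $u_k$ beyond that point has empty focus. The
next step puts $\psi_{k+1}$ into the focus, and tracking then keeps
$\psi_j$ in the focus of $u_j$ for all $j>k$. This
contradicts~\eqref{eq:break}.
\end{proof}

Taking $v=v_0$ and recalling that $W\subseteq\fnodes$, we obtain

\begin{corollary}[Completeness]\label{cor:complete}
If $v_0\in E$, then $\phi_0$ has a model with at most $3^n$ states.
\end{corollary}

\paragraph{Complexity}
It only remains to count.

\begin{theorem}\label{thm:main}
Every run of the global caching algorithm on a guarded alternation-free
formula $\phi_0$ of size $n$ decides satisfiability of $\phi_0$ in time
$2^{\lO(n)}$. If $\phi_0$ is satisfiable, then it has a model with at
most $3^n$ states.
\end{theorem}

\begin{proof}
Correctness and the bound on models follow from Lemma~\ref{lem:prop},
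Theorem~\ref{thm:sound} and Corollary~\ref{cor:complete}. With equal
subterms shared, $\FL$ and the sets $\dfr(\theta)$ are computable in
polynomial time. A node admits at most $n$ rule applications, each with
at most two conclusions. So an expansion, or an evaluation of $\hat f$
or $\hat g$, takes time $2^{\lO(n)}$. Computing $E_G$ or $A_G$ by
nested iteration takes at most $(3^n+1)^2$ evaluations. A run has at
most $2^n$ expansions and $2^n+1$ propagations.
\end{proof}

\paragraph{The Alternation-Free Coalgebraic $\mu$-Calculus}
The proof also gives the coalgebraic generalization stated
in~\cite{HSE}. Replace the relations $R_a$ by a map $\xi\colon W\to TW$,
where $T$ is a set functor. Each modality $\heartsuit$ denotes a
monotone predicate lifting $\sem\heartsuit\colon\Pow(W)\to\Pow(TW)$,
and has a dual with
$\sem{\ol\heartsuit}(V)=TW\setminus\sem\heartsuit(W\setminus V)$. We
have $x\models\heartsuit\psi$ iff $\xi(x)\in\sem\heartsuit(\sem\psi)$.

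A modal rule application at a state node $\Gamma$ is now a set $\Sigma$
of sets of modal formulas from $\Gamma$. Each $S\in\Sigma$ gives a step
to $\{\psi\mid\heartsuit\psi\in S\}$, in which $\psi$ is the heir of
$\heartsuit\psi\in S$. As usual, the rules are assumed to be
\emph{one-step sound and complete}: for every non-empty set $W$ and all
sets $U_\phi\subseteq W$, indexed by the modal formulas
$\phi\in\Gamma$,
\begin{equation}\label{eq:onestep}
\bigcap_{\heartsuit\psi\in\Gamma}\sem\heartsuit(U_{\heartsuit\psi})
\ne\emptyset\iff
\text{each application $\Sigma$ contains an $S$ with }
\bigcap_{\phi\in S}U_\phi\ne\emptyset .
\tag{$\dagger$}
\end{equation}
See~\cite{CKP} for rules for monotone, alternating-time and
probabilistic modalities. The meaning of the modalities was used in
three places, which change as follows.

\emph{Ranks.} Clause (2) of Lemma~\ref{lem:rank} becomes
$\xi(x)\in\sem\heartsuit(V_{x,\heartsuit\psi})$, where
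$V_{x,\heartsuit\psi}=\{y\mid(y,\psi)\prec(x,\heartsuit\psi)\}$. Since
$\sem\heartsuit$ is monotone, the proof is unchanged.

\emph{Soundness.} Let $x$ realize a state node, and put
$U_\phi=V_{x,\phi}$. Then $\xi(x)$ witnesses the left side of
\eqref{eq:onestep}. For each application, the right side supplies a
response: a step $S$ and a state $x'\in\bigcap_{\phi\in S}V_{x,\phi}$.

\emph{Completeness.} For $x\in W$, let $U_\phi$ consist of the states
$x_{v'}$ such that $\phi$ has an heir in a chosen step from $x$ to
$v'$. The chosen steps witness the right side of \eqref{eq:onestep}, so
we can pick $\xi(x)$ in the intersection on the left. Let $(x,\phi)$ be
a defect with $\phi=\heartsuit\psi$. Then $\xi(x)$ lies in
$\sem\heartsuit(U_\phi)$, but by the new clause (2) it does not lie in
$\sem\heartsuit(W\setminus V_{x,\ol\phi})$. By monotonicity, $U_\phi$
meets $V_{x,\ol\phi}$. This gives the next defect, with smaller rank.

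Correctness and the bound $3^n$ thus hold under \eqref{eq:onestep}
alone. If the rule applications at any state node can be listed in time
$t$, then the algorithm runs in time $2^{\lO(n)}t^{\lO(1)}$.

\section{Conclusion}

We have derived both directions of the correctness of global caching
from one rank lemma, which holds for all formulas and all models. Each
syntactic hypothesis has a single task. Guardedness makes modal steps
recur. Alternation-freeness ensures that the focus avoids
$\nu$-literals, which gives soundness, and that it catches every trace
on which $\mu$-literals recur, which gives completeness. The proof
therefore applies unchanged to any other choice of sets of deferrals
that satisfies Lemma~\ref{lem:dfr}.

\appendix

\section{Omitted Proofs and Conventions}

\subsection{Proofs for Sections~\ref{sec:prelim} and~\ref{sec:alg}}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
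Count the occurrences of $\wedge$, $\vee$, $\mu$ and $\nu$ in a node
that are not below a modal operator. All formulas in $\FL$ are guarded,
so unfolding inserts copies of a fixpoint literal only below modal
operators. Hence every non-modal step lowers the count.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dfr}]
If $X$ is free in $\alpha$, then $h(\alpha)=h(\theta_X)$, since $X$
stays free on the way from $\alpha$ up to its binder. In particular,
replacing a variable $X$ by $\theta_X$ changes neither its home nor its
image under $(-)^*$. So in writing $\alpha^*$ we may assume that
$\alpha$ is not a variable.

The home of an $\eta$-literal $\alpha=\eta Y.\,\beta$ is again an
$\eta$-literal. This is trivial if $\alpha$ is closed. Otherwise let
$X$ be free in $\alpha$. Both $X$ and $Y$ are free in $\beta$, so
$\theta_X$ is an $\eta$-literal by alternation-freeness. It is larger
than $\alpha$ and has the same home, so we conclude by induction from
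the outside in. This proves (a). It also shows that every $\mu$-literal
$\alpha^*$ is a deferral of the eventuality $h(\alpha)$.

For (b), let $\theta$ be a smallest eventuality such that the trace
visits $\dfr(\theta)$. If $h(\alpha)=\theta$, then each immediate
subformula of $\alpha$ either has home $\theta$ or is closed. So the
trace can leave $\dfr(\theta)$ only by moving to a closed proper
subformula $\chi$ of $\theta$. From then on, it consists of formulas
$\alpha^*$ with $\alpha$ inside $\chi$. One of these is a
$\mu$-literal, and hence a deferral of an eventuality inside $\chi$.
This contradicts the choice of $\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prop}]
Each expansion adds a new node to $G$, so there are at most $2^n$. The
functions $\hat f$ and $\hat g$ for $G$ arise from those for $\nodes$
by intersecting with $\fnodes_G$. By monotonicity of extremal
fixpoints, $E_G\subseteq E_\nodes$ and $A_G\subseteq A_\nodes$.

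If $G$ contains all conclusions of its members, then $\hat g$ is the
De~Morgan dual of $\hat f$ on $\Pow(\fnodes_G)$, and so
$A_G=\fnodes_G\setminus E_G$. This applies to $G=\nodes$ and to the set
$G$ in the final propagation. Hence `Yes' implies
$v_0\in E_G\subseteq E_\nodes$, and `No' implies
$v_0\in A_G\subseteq A_\nodes=\fnodes\setminus E_\nodes$.
\end{proof}

\subsection{Comparison with the Original Formulation}\label{app:conv}

This subsection is not needed for the proofs above.

\emph{Deferrals.} In~\cite{HSE}, eventualities are the
\emph{irreducible} closed $\mu$-literals, those that do not result from
substituting enclosing fixpoints into an open one. Within $\FL$, these
are the $\mu$-literals $\theta_X^*$ with $\theta_X$ closed, as in our
definition. A $\theta$-deferral is obtained there from an open
subformula $\alpha$ by substituting, innermost first, the enclosing
fixpoint literals up to $\theta$, all of which except $\theta$ must be
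open. This says that $h(\alpha)=\theta$, and the result is $\alpha^*$.
Our extra case $\alpha=\theta$ adds nothing, since $\theta=X^*$ for the
variable $X$ bound by $\theta$.

\emph{Tracking.} We define heirs relative to a step, which is how
tracking is used in the soundness proof of~\cite{HSE}. The wording of
the definition there does not single out the principal formula or the
selected disjunct, but it has to be read in this way. Indeed, let
$\theta=\mu X.\,(r\vee\dia X)$ and
$\chi=\nu Z.\,(\dia\theta\wedge[a]Z)$. The formula $\chi$ is
satisfiable, and its tableau has a loop through
$\{r\vee\dia\theta,\dia\theta,[a]\chi\}$ with focus
$\{r\vee\dia\theta\}$. If the side formula $\dia\theta$ inherited the
focus even when the disjunct $r$ is selected, the focus would never
become empty on this loop, and $\chi$ would be rejected.

\emph{The modal rule.} One may also allow applications that take only
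some of the $[a]$-formulas. The soundness proof covers these as it
stands, and in the completeness proof we choose no steps for them.
There are at most $n2^n$ of them per node, so the time bound is
unaffected.

\end{document}
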